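\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\Go}{\mathring{\mathcal G}}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\tr}{\mathrm t}
\newcommand{\one}{\mathbf 1}
\newcommand{\ls}{\lesssim}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf\Large A Short Proof of the Calder\'on Reproducing Formulae\\ on Spaces of Homogeneous Type
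\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 42C40; Secondary 42B20, 42B25, 30L99.\endgraf
{\it Key words and phrases.} space of homogeneous type, Calder\'on reproducing formula, test function, almost orthogonality.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small{\bf Abstract}\quad
Let $(X,d,\mu)$ be a space of homogeneous type, with $d$ merely a quasi-metric and $\mu$ merely doubling. He, Liu, Yang and Yuan showed that each approximation of the identity with exponential decay on $X$ yields continuous and discrete Calder\'on reproducing formulae, homogeneous and inhomogeneous, for test functions, distributions and $L^p$ functions. We prove these formulae by one short argument. It keeps Coifman's decomposition of the identity, but estimates the remainder one scale at a time, from a single inequality for the integral of a product of two test functions. No theorem on singular integrals acting on test functions is needed, and neither are wavelets or cut-off functions. The argument also shows that polynomial decay of the kernels is enough, that the homogeneous discrete series converge unconditionally, and that in the inhomogeneous formulae every dual kernel of positive level can be given cancellation.}
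\end{minipage}
\end{center}

\section{Introduction}

A \emph{quasi-metric} on a set $X$ is a symmetric function $d:X\times X\to[0,\infty)$ that vanishes exactly on the diagonal and obeys $d(x,z)\le A_0[d(x,y)+d(y,z)]$ for some fixed $A_0\ge1$. Given a measure $\mu$ on $X$, put $B(x,r):=\{y:\ d(x,y)<r\}$ and $V_r(x):=\mu(B(x,r))$. Following Coifman and Weiss \cite{CW}, one calls $(X,d,\mu)$ a \emph{space of homogeneous type} when there are constants $C$ and $\omega$ such that
\begin{equation}\label{doub}
V_{\kappa r}(x)\le C\kappa^\omega V_r(x),\qquad x\in X,\ r>0,\ \kappa\ge1.
\end{equation}

Much of the theory of function spaces on $X$ rests on formulae of the type
\begin{equation}\label{crf}
f=\sum_{k\in\Z}\wt Q_kQ_kf,
\end{equation}
where the operators $Q_k$ are given, sum to the identity and live at the scales $\delta^k$, and the $\wt Q_k$ are to be found with similar estimates. On $\mathbb R^n$ such formulae go back to Calder\'on \cite{Ca}, and their discrete forms to Frazier and Jawerth \cite{FJ85}. Han \cite{Han} and Han and Sawyer \cite{HS} obtained them without the Fourier transform, and Han, M\"uller and Yang \cite{HMY} treated metric spaces with a reverse doubling measure. On a general $X$, Auscher and Hyt\"onen \cite{AH} constructed regular wavelets, and Han, Li and Ward \cite{HLW} proved that wavelet expansions converge for test functions. He, Liu, Yang and Yuan \cite{HLYY} then established \eqref{crf}, with its discrete and inhomogeneous variants, for every \emph{approximation of the identity with exponential decay} (exp-ATI). Their theorem is the subject of this article.

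The proofs in \cite{HMY,HLYY} start from Coifman's decomposition (see \cite{DJS})
$$
I=\sum_{|j-k|\le N}Q_jQ_k+\sum_{|j-k|>N}Q_jQ_k=:T+R.
$$
The difficulty is to show that $R$ is small on spaces of test functions. For this, the kernels are summed into a Calder\'on--Zygmund kernel, $R$ is shown to be small on $L^2$ by the Cotlar--Stein lemma, and a long theorem on singular integrals acting on test functions is applied. The size estimate of the summed kernel requires reverse doubling or a substitute for it. In \cite{HLYY} the substitute is an extra exponential factor tied to the centres of the wavelets. The recent monograph \cite{ZAYYY}, which obtains sharp exponents under reverse doubling, also proceeds through singular integrals.

We reverse the order of the operations: each kernel is applied to the test function \emph{before} the scales are summed. Suppose that $f$ is a test function of type $(x_1,r,\beta,\gamma)$ with integral zero, and that $K_k$ is a regular kernel of scale $\delta^k$ with cancellation. Then
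\begin{equation}\label{idea}
|K_kf(x)|\ls\min\left\{\left(\frac{\delta^k}{\varrho}\right)^\beta,\left(\frac{\varrho}{\delta^k}\right)^\gamma\right\}\frac1{V_\varrho(x_1)}\left(\frac r\varrho\right)^\gamma,\qquad \varrho:=r+d(x_1,x),
\end{equation}
and differences of $K_kf$ obey a corresponding bound. The sum over $k$ is geometric at both ends, however slowly the volume grows. Hence $\sum_kK_k$ is bounded on test functions, with a norm controlled by the individual kernels. The remainders of all the formulae, continuous or discrete, are sums of this kind with small kernels.

This gives Theorems \ref{thm:hom} and \ref{thm:inh}, which contain the reproducing formulae of \cite{HLYY} for all $\beta,\gamma\in(0,\eta)$, where $\eta$ is the regularity of the $Q_k$. Remark \ref{rem:read} explains how the inhomogeneous discrete statements of \cite{HLYY} have to be read. Apart from Schur's test, the only result we quote is the classical $L^p$ theorem of Coifman and Weiss, which is needed only for $p\ne2$.

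Several ingredients are borrowed. The operator $T$, its discretization and the Neumann series are those of \cite{HS,HMY,HLYY}; for inversion on Euclidean molecules see also \cite{GHHLWW}. Lemma \ref{lem:comp} is a form of \cite[Lemma 4.1]{HLYY}. Lemma \ref{lem:pair}, which gives \eqref{idea}, is an almost orthogonality estimate for molecules in the tradition of Frazier and Jawerth \cite{FJ90} (see \cite{HWYY} for spaces of homogeneous type), and weights like the one in it are familiar from two-microlocal analysis \cite{JM}. Our contribution is to see that this estimate, with its exact exponents, replaces the singular integral theory, and to derive all the formulae from it at once.

As in \cite{HLYY}, the balls centred at a point are assumed to form a basis of its open neighbourhoods, $\mu$ is Borel regular, and $0<V_r(x)<\infty$.

Section \ref{s2} introduces test functions and a norm for kernels of a given scale. Section \ref{s3} treats sums of such kernels. The homogeneous formulae are proved in Section \ref{s4} and the inhomogeneous ones in Section \ref{s5}.

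We close with the notation. Fix $\delta,\eta\in(0,1)$ and $x_0\in X$, and let $\Z_+:=\{0,1,\dots\}$. We write $A\ls B$ if $A\le CB$ with $C$ independent of points, scales and functions, and $A\sim B$ if $A\ls B\ls A$. Integrals are taken with respect to $\mu$, and $\langle f,g\rangle:=\int_Xfg$. A \emph{kernel} is a measurable function $K$ on $X\times X$, identified with its integral operator, and $K^\tr(x,y):=K(y,x)$. We call $K$ \emph{cancellative} if $K1=K^\tr1=0$ everywhere. In a product of operators, $\one_F$ is multiplication by the indicator of $F$. Statements of \cite{HLYY} are numbered as in the 2018 preprint.

\section{Approximations of the identity}\label{s2}

We first recall the test functions, and then express the size and regularity of a kernel through a single norm.

\subsection{Spaces of test functions}

For $t,\sigma>0$, let
$$
D_t^\sigma(x,y):=\frac1{V_{t+d(x,y)}(x)}\left[\frac t{t+d(x,y)}\right]^\sigma .
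$$
Since $V_{t+d(x,y)}(x)\sim V_t(x)+\mu(B(x,d(x,y)))$, this is equivalent to the weight used in \cite{HMY,HLYY}.

\begin{lemma}\label{lem:D}
Let $t,\rho>0$ and $0<\sigma<s$.
\begin{enumerate}
\item $D_t^\sigma(x,y)\sim D_t^\sigma(y,x)$. If $d(y,y')\le t$ or $d(y,y')\le[t+d(x,y)]/(2A_0)$, then $t+d(x,y')\sim t+d(x,y)$ and $D_t^\sigma(x,y')\sim D_t^\sigma(x,y)$.
\item $\int_XD_t^\sigma(x,\cdot)\ls1$ and, more precisely,
$$
\int_{t+d(x,y)\ge\rho}D_t^\sigma(x,y)\,d\mu(y)+\int_{t+d(x,y)<\rho}\left[\frac{d(x,y)}\rho\right]^sD_t^\sigma(x,y)\,d\mu(y)\ls\left(\frac t\rho\right)^\sigma .
$$
\item $\int_XD_t^\sigma(x,z)D_t^\sigma(z,y)\,d\mu(z)\ls D_t^\sigma(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the quasi-triangle inequality and \eqref{doub}. The shell $\{y:\ u\le t+d(x,y)<2u\}$ lies in $B(x,2u)$, so the integral of $D_t^\sigma(x,\cdot)$ over it is $\ls(t/u)^\sigma$. Summing over $u=2^n\rho$, $n\in\Z$, gives (ii). In (iii), one of $t+d(x,z)$ and $t+d(z,y)$ is at least $[t+d(x,y)]/(2A_0)$. The corresponding factor is $\ls D_t^\sigma(x,y)$, and the other has bounded integral.
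\end{proof}

By Schur's test, a kernel dominated by $D_t^\sigma$ is thus bounded on $L^p(X)$ for $1\le p\le\infty$.

\begin{definition}[\cite{HMY,HLYY}]
Let $x\in X$, $r,\gamma>0$ and $\beta\in(0,1]$. The norm of $f$ in $\G(x,r,\beta,\gamma)$ is the least $C$ such that $|f(y)|\le CD_r^\gamma(x,y)$ for all $y$, and
$$
|f(y)-f(y')|\le C\left[\frac{d(y,y')}{r+d(x,y)}\right]^\beta D_r^\gamma(x,y)\quad\text{if}\quad d(y,y')\le\frac{r+d(x,y)}{2A_0}.
$$
The functions of integral zero form the subspace $\Go(x,r,\beta,\gamma)$. We omit $x,r$ when $(x,r)=(x_0,1)$. For $\beta,\gamma\in(0,\eta)$, the closures of $\G(\eta,\eta)$ and $\Go(\eta,\eta)$ in $\G(\beta,\gamma)$ are denoted by $\G_0^\eta(\beta,\gamma)$ and $\Go_0^\eta(\beta,\gamma)$. Their duals, with the weak-$*$ topology, are the spaces of \emph{distributions}.
\end{definition}

These are Banach spaces of continuous functions, embedded in $L^1(X)\cap L^\infty(X)$. Changing $(x,r)$ only replaces the norm by an equivalent one.

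\subsection{Kernels of a given scale}

For $s\in(0,\eta]$, let $\Lambda_s(x,t)$ consist of the linear functionals
$$
g\mapsto g(x)\qquad\text{and}\qquad g\mapsto\left[\frac t{d(x,x')}\right]^s[g(x)-g(x')],\quad 0<d(x,x')\le t.
$$
For a function $\phi$ and a kernel $K$, define
$$
\|\phi\|_{z,t,s}:=\sup\frac{|\lambda'\phi|}{D_t^{2s}(z,y)},\qquad
\|K\|_{t,s}:=\sup\frac{|(\lambda\otimes\lambda')K|}{D_t^{2s}(x,y)},
$$
where $x,y\in X$, $\lambda\in\Lambda_s(x,t)$ and $\lambda'\in\Lambda_s(y,t)$ are arbitrary. So $\|K\|_{t,s}$ controls the size, the first differences and the mixed second differences of $K$. Both norms increase with $s$, and $\|K^\tr\|_{t,s}\sim\|K\|_{t,s}$. If $\lambda\in\Lambda_s(x,t)$ acts on the first variable of $K$, then the resulting function $\lambda K$ of the second variable satisfies $\|\lambda K\|_{x,t,s}\le\|K\|_{t,s}$.

\begin{lemma}\label{lem:norm}
\begin{enumerate}
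\item $\|\phi\|_{\G(z,t,s,s)}\ls\|\phi\|_{z,t,s}$. If $s\le\min\{\beta,\gamma/2\}$, then also $\|\phi\|_{z,t,s}\ls\|\phi\|_{\G(z,t,\beta,\gamma)}$.
\item Let $u>0$. Each $\lambda\in\Lambda_s(x,t)$ is a linear combination of at most two functionals $\lambda_i\in\Lambda_\eta(x_i,u)$, with $d(x,x_i)\le t$ and coefficients of modulus at most $\max\{1,(t/u)^s\}$. Hence $\|K\|_{t,\eta}\le C\|K\|_{u,\eta}$, with $C$ depending on $t/u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\|\phi\|_{z,t,s}=1$ and $h:=d(y,y')\le[t+d(z,y)]/(2A_0)$. Then
$$
|\phi(y)-\phi(y')|\ls(h/t)^sD_t^{2s}(z,y)=\left[\frac h{t+d(z,y)}\right]^sD_t^s(z,y),
$$
by definition if $h\le t$, and by the size bound and Lemma \ref{lem:D}(i) if $h>t$. For the converse, use the regularity of $\phi$ if $h\le t/(2A_0)$ and its size if $t/(2A_0)<h\le t$.

(ii) Let $\lambda$ be the difference functional at $x,x'$, and $h:=d(x,x')$. If $h\le u$, then $\lambda$ is an element of $\Lambda_\eta(x,u)$ times $(t/h)^s(h/u)^\eta\le(t/u)^s$. Otherwise it combines two evaluations, with coefficients of modulus $(t/h)^s\le(t/u)^s$.
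\end{proof}

\begin{definition}\label{def:adm}
An \emph{$s$-sequence with bound $M$} is a sequence $\{K_k\}_{k\in\Z}$ of cancellative kernels with $\|K_k\|_{\delta^k,s}\le M$ for all $k$. It is \emph{local} if $K_k=0$ for $k<0$. An $\eta$-sequence $\{Q_k\}_{k\in\Z}$ is \emph{admissible} if $\sum_{|k|\le n}Q_k\to I$ in the weak operator topology of $L^2(X)$.
\end{definition}

If $\{Q_k\}$ is admissible, so is $\{Q_k^\tr\}$.

\begin{remark}\label{rem:exp}
In our notation, an exp-ATI \cite[Definition 2.7]{HLYY} is a sequence of cancellative kernels with $\sum_kQ_k=I$ in $L^2(X)$ and
$$
|(\lambda\otimes\lambda')Q_k|\le\frac{C\,e_k(x,y)}{\sqrt{V_{\delta^k}(x)V_{\delta^k}(y)}}\exp\left\{-\nu\left[\frac{d(x,y)}{\delta^k}\right]^a\right\}
$$
for $\lambda\in\Lambda_\eta(x,\delta^k)$ and $\lambda'\in\Lambda_\eta(y,\delta^k)$. Here $\nu,a>0$, and $e_k\le1$ is the factor that decays away from the wavelet centres. By \eqref{doub}, the right side is $\ls D_{\delta^k}^{2\eta}(x,y)$. Thus every exp-ATI is admissible, and $e_k$ will play no role.
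\end{remark}

\section{Sums of kernels on spaces of test functions}\label{s3}

This section contains the basic estimate and its consequences for sums of $s$-sequences.

\subsection{Boundedness on spaces of test functions}

\begin{lemma}\label{lem:pair}
Let $\beta,\gamma\in(0,s]$, $\|f\|_{\G(x,r,\beta,\gamma)}\le1$, $\|\phi\|_{z,t,s}\le1$ and $\int_X\phi=0$. Assume that
$$
\text{\rm(a)}\ \ t\le r,\qquad\text{or}\qquad\text{\rm(b)}\ \ \textstyle\int_Xf=0\ \text{ and }\ \gamma<s.
$$
Then, with $\rho:=r+t+d(x,z)$,
$$
|\langle f,\phi\rangle|\ls\frac1{V_\rho(x)}\left(\frac r\rho\right)^\gamma\left(\frac t\rho\right)^\beta .
$$
\end{lemma}

\begin{proof}
Put $V:=V_\rho(x)\sim V_\rho(z)$ and
$$
U:=\left\{y:\ r+d(x,y)<\frac\rho{4A_0}\right\},\qquad W:=\left\{y:\ t+d(z,y)<\frac\rho{4A_0}\right\}.
$$
These sets, which may be empty, are disjoint by the quasi-triangle inequality. By \eqref{doub} and Lemma \ref{lem:D}(ii),
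\begin{equation}\label{off}
V\sup_{X\setminus U}|f|+\int_{X\setminus U}|f|\ls\left(\frac r\rho\right)^\gamma,\qquad
V\sup_{X\setminus W}|\phi|+\int_{X\setminus W}|\phi|\ls\left(\frac t\rho\right)^{2s}.
\end{equation}
This settles the integral of $f\phi$ over $X\setminus(U\cup W)$.

If $W\ne\emptyset$, then $z\in W$ and $r+d(x,z)>\rho/2$. So the regularity of $f$ at $z$ applies to every $y\in W$. Since $\int_X\phi=0$,
\begin{align*}
\left|\int_Wf\phi\right|&=\left|\int_W[f-f(z)]\phi-f(z)\int_{X\setminus W}\phi\right|\\
&\ls\frac1V\left(\frac r\rho\right)^\gamma\left\{\int_X\left[\frac{d(z,y)}\rho\right]^\beta D_t^{2s}(z,y)\,d\mu(y)+\left(\frac t\rho\right)^{2s}\right\}.
\end{align*}
The braces are $\ls(t/\rho)^\beta$, because $d(z,y)^\beta D_t^{2s}(z,y)\le t^\beta D_t^{2s-\beta}(z,y)$.

Finally, let $U\ne\emptyset$. In case (a), \eqref{off} and $\int_X|f|\ls1$ give
$$
\int_U|f\phi|\ls V^{-1}(t/\rho)^{2s}\le V^{-1}(r/\rho)^\gamma(t/\rho)^\beta .
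$$
In case (b) we exchange the roles of $f$ and $\phi$. Now $x\in U$, $t+d(z,x)>\rho/2$, and $\|\phi\|_{\G(z,t,s,s)}\ls1$ by Lemma \ref{lem:norm}(i). Hence
\begin{align*}
\left|\int_Uf\phi\right|&=\left|\int_Uf[\phi-\phi(x)]-\phi(x)\int_{X\setminus U}f\right|\\
&\ls\frac1V\left(\frac t\rho\right)^s\left\{\int_U\left[\frac{d(x,y)}\rho\right]^sD_r^\gamma(x,y)\,d\mu(y)+\left(\frac r\rho\right)^\gamma\right\},
\end{align*}
and these braces are $\ls(r/\rho)^\gamma$ by Lemma \ref{lem:D}(ii).
\end{proof}

\begin{proposition}\label{prop:bdd}
Let $\beta,\gamma\in(0,s)$ and let $\{K_k\}$ be an $s$-sequence with bound $M$. Let $f\in\Go(x_1,r,\beta,\gamma)$; if the sequence is local and $r=1$, any $f\in\G(x_1,1,\beta,\gamma)$ is allowed. Write $\|\cdot\|$ for the norm of $\G(x_1,r,\beta,\gamma)$. Then
\begin{equation}\label{abs}
\sum_k|K_kf(x)|\le CM\|f\|D_r^\gamma(x_1,x),
\end{equation}
and $Kf:=\sum_kK_kf$ satisfies $\|Kf\|\le CM\|f\|$ and $\int_XKf=0$. The constant $C$ does not depend on $x_1$ or $r$.
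\end{proposition}

\begin{proof}
Let $M=\|f\|=1$, $t:=\delta^k$, $\varrho:=r+d(x_1,x)$ and $D:=D_r^\gamma(x_1,x)$. For $\lambda\in\Lambda_s(x,t)$, Lemma \ref{lem:pair} applies to $\phi:=\lambda K_k$, with $\rho=\varrho+t$. It gives
\begin{equation}\label{term}
|\lambda(K_kf)|\ls D\min\{(t/\varrho)^\beta,(\varrho/t)^\gamma\}.
\end{equation}
Summing over $k$ proves \eqref{abs}. Let $0<h:=d(x,x')\le\varrho/(2A_0)$. If $t\ge h$, use \eqref{term} for the difference at $x,x'$. If $t<h$, use it for the two values, together with Lemma \ref{lem:D}(i). As $0<\beta<s$,
$$
|Kf(x)-Kf(x')|\ls D\sum_{\delta^k\ge h}\left(\frac h{\delta^k}\right)^s\left(\frac{\delta^k}\varrho\right)^\beta+D\sum_{\delta^k<h}\left(\frac{\delta^k}\varrho\right)^\beta\ls D\left(\frac h\varrho\right)^\beta .
$$
Lastly, $\int_XKf=0$ by $K_k^\tr1=0$, Fubini's theorem and \eqref{abs}.
\end{proof}

From now on, the sum of an $s$-sequence means this pointwise sum. By \eqref{abs}, $K^\tr:=\sum_kK_k^\tr$ satisfies $\langle Kf,g\rangle=\langle f,K^\tr g\rangle$ for $f$ and $g$ as in the proposition.

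\subsection{Convergence in spaces of test functions}

\begin{proposition}\label{prop:conv}
Let $\beta,\gamma\in(0,\eta)$ and $\T:=\Go_0^\eta(\beta,\gamma)$. If the sequences below are local, one may also take $\T:=\G_0^\eta(\beta,\gamma)$.
\begin{enumerate}
\item Let $\{K_k^{(n)}\}_k$, $n\ge1$, be $\eta$-sequences with a common bound, such that $K_k^{(n)}\to0$ pointwise as $n\to\infty$ for each $k$. Then $\|\sum_kK_k^{(n)}f\|_{\G(\beta,\gamma)}\to0$ for every $f\in\T$.
\item The sum of an $\eta$-sequence maps $\T$ into itself.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{prop:bdd} and density, we may assume in both parts that $f\in\T\cap\G(\eta,\eta)$.

(i) Choose $\beta'\in(\beta,\eta)$ and $\gamma'\in(\gamma,\eta)$. The functions $g_n:=\sum_kK_k^{(n)}f$ are bounded in $\G(\beta',\gamma')$. They tend to $0$ pointwise, by \eqref{term} and dominated convergence. They are uniformly H\"older continuous, and balls are totally bounded by \eqref{doub}, so the convergence is uniform on balls. As $\gamma'>\gamma$, it follows that $\eps_n:=\sup_X|g_n|/D_1^\gamma(x_0,\cdot)\to0$. For $u:=d(y,y')/[1+d(x_0,y)]\le1/(2A_0)$, we then have
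$$
|g_n(y)-g_n(y')|\ls\min\{\eps_n,u^{\beta'}\}D_1^\gamma(x_0,y)\le\eps_n^{1-\beta/\beta'}u^\beta D_1^\gamma(x_0,y).
$$

(ii) Apply Lemma \ref{lem:pair}(a) to $f$ and $\lambda K_k$, with $r=t=\delta^k$ and all exponents equal to $\eta$. It gives $\|K_kf\|_{x_0,\delta^k,\eta}<\infty$, so $K_kf\in\Go(\eta,\eta)$ by Lemma \ref{lem:norm}(i). By (i), applied to the tails, $\sum_kK_kf$ converges in $\G(\beta,\gamma)$. Its sum therefore lies in $\T$.
\end{proof}

\subsection{Boundedness on $L^p(X)$}

We quote the following theorem \cite[Chapitre III, Th\'eor\`eme 2.4]{CW}. Suppose that $K\in L^2(X\times X)$ has operator norm at most $C_1$ on $L^2(X)$ and that
\begin{equation}\label{horm}
\int_{d(x,y)>C_2d(y,y')}|K(x,y)-K(x,y')|\,d\mu(x)\le C_1,\qquad y,y'\in X.
\end{equation}
Then, for $1<p\le2$, the norm of $K$ on $L^p(X)$ is bounded in terms of $C_1$, $C_2$, $p$ and $X$ only. Note that no pointwise size estimate is required.

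\begin{proposition}\label{prop:Lp}
Let $a_k$ and $b_k$ be kernels such that, for all $k$ and $z$, the functions $a_k(\cdot,z)$ and $b_k(z,\cdot)$ have integral zero and $\|\cdot\|_{z,\delta^k,s}$-norm at most $1$. For $1<p<\infty$, the finite sums $K=\sum_ka_k\one_{F_k}b_k$, with $F_k\subset X$ measurable, are uniformly bounded on $L^p(X)$.
\end{proposition}

\begin{proof}
For $j\ge k$, Lemmas \ref{lem:norm}(i) and \ref{lem:pair}(a), with $\beta=\gamma=s$, give
$$
\left|\left\langle a_k(\cdot,z),\ol{a_j(\cdot,w)}\right\rangle\right|\ls\delta^{(j-k)s}D_{\delta^k}^{2s}(z,w).
$$
Schur's test on $\Z\times X$ yields $\|\sum_ka_kc_k\|_{L^2}^2\ls\sum_k\|c_k\|_{L^2}^2$ for functions $c_k$. The same holds for $b_k^\tr$, so $\sum_k\|b_kf\|_{L^2}^2\ls\|f\|_{L^2}^2$ by duality. This proves the case $p=2$.

Let $K_k:=a_k\one_{F_k}b_k$, $t:=\delta^k$, $h:=d(y,y')$ and $d(x,y)>2A_0h$. By (i) and (iii) of Lemma \ref{lem:D},
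$$
|K_k(x,y)-K_k(x,y')|\ls\min\{1,(h/t)^s\}D_t^{2s}(y,x).
$$
The integral over these $x$ is $\ls\min\{(h/t)^s,(t/h)^{2s}\}$, and summing over $k$ gives \eqref{horm}. If the $F_k$ are bounded, then $K\in L^2(X\times X)$ by Minkowski's inequality, so the quoted theorem applies. In general, replace $F_k$ by $F_k\cap B(x_0,n)$ and let $n\to\infty$; each $a_k$ and $b_k$ is bounded on $L^p(X)$. The case $p>2$ follows by transposition.
\end{proof}

\section{Homogeneous Calder\'on reproducing formulae}\label{s4}

Throughout this section, $\{Q_k\}_{k\in\Z}$ is admissible, $\beta,\gamma\in(0,\eta)$ and $\T:=\Go_0^\eta(\beta,\gamma)$. We fix $s$ with $\max\{\beta,\gamma\}<s<\eta$.

\subsection{Compositions and samplings}

\begin{lemma}\label{lem:comp}
Let $j\ge k$. Then
$$
\|Q_jQ_k\|_{\delta^k,s}+\|Q_kQ_j\|_{\delta^k,s}\ls\delta^{(j-k)(\eta-s)}.
$$
Only the cancellation of $Q_j$ is needed for this.
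\end{lemma}

\begin{proof}
By transposition it suffices to treat $Q_jQ_k$. Put $u:=\delta^j\le t:=\delta^k$. Let $\lambda\in\Lambda_\eta(x',u)$ with $d(x,x')\le t$, and let $\lambda'\in\Lambda_s(y,t)$. The function $\phi:=\lambda Q_j$ has integral zero and $\|\phi\|_{x',u,\eta}\ls1$. The function $f:=\lambda'Q_k^\tr$ has $\|f\|_{\G(y,t,\eta,\eta)}\ls1$, by Lemma \ref{lem:norm}(i). Lemma \ref{lem:pair}(a), with all exponents equal to $\eta$ and $\rho\sim t+d(x,y)$, gives
$$
|(\lambda\otimes\lambda')(Q_jQ_k)|=|\langle f,\phi\rangle|\ls(u/t)^\eta D_t^{2\eta}(x,y).
$$
By Lemma \ref{lem:norm}(ii), passing to $\lambda\in\Lambda_s(x,t)$ costs a factor of at most $2(t/u)^s$.
\end{proof}

The next definition covers the continuous formula and the discrete ones together.

\begin{definition}\label{def:samp}
Let $\eps\in(0,1]$. For each $k$, let $\D_k$ be a countable partition of $X$ into measurable sets $\tau$ of positive measure and diameter at most $\eps\delta^k$, with arbitrary points $y_\tau\in\tau$. An \emph{$\eps$-sampling} consists, for each $k$, of
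\begin{enumerate}
\item a map $\pi_k:X\to X$, which is the identity or sends each $\tau\in\D_k$ to $y_\tau$;
\item an operator $\Pi_k$, which is the identity, or replaces a function on each $\tau\in\D_k$ by its value at $y_\tau$, or replaces it on each $\tau\in\D_k$ by its average over $\tau$.
\end{enumerate}
\end{definition}

The partitions used in \cite{HLYY} are the dyadic cubes \cite{HK} of generation $k+j_0$. Their diameters are $\ls\delta^{k+j_0}$, so they qualify for every large $j_0$.

Given $N\ge1$ and an $\eps$-sampling, put $P_k:=\sum_{|j-k|\le N}Q_j$ and
\begin{equation}\label{PhiPsi}
\Phi_k(x,z):=P_k(x,\pi_k(z)),\qquad\Psi_k(z,y):=\Pi_k[Q_k(\cdot,y)](z).
\end{equation}
Below, $C_N$ may depend on $N$, but not on $k$, $\eps$ or the sampling. By Lemma \ref{lem:norm}(ii), $\|P_k\|_{\delta^k,\eta}\le C_N$.

\begin{lemma}\label{lem:samp}
For all $z\in X$ and measurable $F\subset X$,
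$$
\|\Psi_k(z,\cdot)\|_{z,\delta^k,\eta}\ls1,\qquad\|\Phi_k\one_F\Psi_k\|_{\delta^k,\eta}\le C_N,\qquad\|P_kQ_k-\Phi_k\Psi_k\|_{\delta^k,\eta}\le C_N\eps^\eta .
$$
No cancellation is needed for this.
\end{lemma}

\begin{proof}
Let $t:=\delta^k$, $\lambda\in\Lambda_\eta(x,t)$ and $\lambda'\in\Lambda_\eta(y,t)$. Sampling moves the variable $z$ by at most $\eps t$. So the bounds for $\|P_k\|_{t,\eta}$ and $\|Q_k\|_{t,\eta}$ give
\begin{align*}
|\lambda P_k(\cdot,z)|+\eps^{-\eta}|\lambda(P_k-\Phi_k)(\cdot,z)|&\le C_ND_t^{2\eta}(x,z),\\
|\lambda'Q_k(z,\cdot)|+\eps^{-\eta}|\lambda'(Q_k-\Psi_k)(z,\cdot)|&\ls D_t^{2\eta}(z,y).
\end{align*}
The first claim is now clear. The others follow from Lemma \ref{lem:D}(iii) and the identity $P_kQ_k-\Phi_k\Psi_k=(P_k-\Phi_k)Q_k+\Phi_k(Q_k-\Psi_k)$.
\end{proof}

Since $\Psi_k1=0$ and $\Phi_k^\tr1=0$, the kernels $\Phi_k\one_F\Psi_k$ are cancellative. For measurable $E\subset\Z\times X$, let $E_k:=\{z:\ (k,z)\in E\}$ and
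$$
T_E:=\sum_k\Phi_k\one_{E_k}\Psi_k,\qquad T:=T_{\Z\times X}.
$$
Each $T_E$ is the sum of an $\eta$-sequence with bound $C_N$. By Proposition \ref{prop:conv}(ii), $T_E$ and $T_E^\tr$ map $\T$ into itself.

\subsection{Boundedness of the remainder}

\begin{proposition}\label{prop:rem}
There exist $N$ and $\eps$ such that, for every $\eps$-sampling, $R:=I-T$ is the sum of an $s$-sequence $\{R_k\}$, and both $R$ and $R^\tr=I-T^\tr$ have norm at most $1/2$ on every $\Go(x_1,r,\beta,\gamma)$. In particular, $T$ and $T^\tr$ are invertible on $\T$.
\end{proposition}

\begin{proof}
Let $f\in\Go(\beta,\gamma)$. By Proposition \ref{prop:bdd}, $\sum_kQ_kf$ converges pointwise and in $L^2(X)$ to a continuous function, which must be $f$. Applying this also to each $Q_kf$, we get
\begin{equation}\label{double}
f=\sum_k\sum_jQ_jQ_kf.
\end{equation}
For $l\ge0$, Lemma \ref{lem:comp} shows that $\{Q_{k+l}Q_k\}_k$ and $\{Q_kQ_{k+l}\}_k$ are $s$-sequences with bound $C\delta^{l(\eta-s)}$. By \eqref{abs}, the double series therefore converges absolutely at each point. Regrouping it gives $f=Tf+\sum_kR_kf$, where
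\begin{equation}\label{Rk}
R_k:=\sum_{j>k+N}(Q_jQ_k+Q_kQ_j)+(P_kQ_k-\Phi_k\Psi_k).
\end{equation}
The same computation for $\{Q_k^\tr\}$ gives $f=T^\tr f+\sum_kR_k^\tr f$. Each $R_k$ is cancellative and, by Lemmas \ref{lem:comp} and \ref{lem:samp},
\begin{equation}\label{small}
\|R_k\|_{\delta^k,s}\le C\delta^{N(\eta-s)}+C_N\eps^\eta .
\end{equation}
Choose first $N$ and then $\eps$, and apply Proposition \ref{prop:bdd}. As $R$ and $R^\tr$ preserve the closed subspace $\T$, so do their Neumann series.
\end{proof}

\subsection{Proofs of the homogeneous formulae}

An \emph{exhaustion} is an increasing sequence of measurable sets $E^n$ with union $\Z\times X$, each meeting only finitely many levels $\{k\}\times X$. For such a set $E$ and kernels $\wt Q_k$, the corresponding partial sum of the reproducing formula is
\begin{equation}\label{SE}
S_Ef(x):=\sum_k\int_{E_k}\wt Q_k(x,\pi_k(z))\,\Pi_kQ_kf(z)\,d\mu(z).
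\end{equation}
On distributions, $S_E$ and $S_E^\tr$ act by duality.

\begin{theorem}\label{thm:hom}
Let $\{Q_k\}_{k\in\Z}$ be admissible, for instance an {\rm exp-ATI}, and let $\beta,\gamma\in(0,\eta)$. There exist $\eps,C>0$ such that every $\eps$-sampling admits kernels $\{\wt Q_k\}_{k\in\Z}$ with the following properties.
\begin{enumerate}
\item Each $\wt Q_k$ is cancellative, and for all $z\in X$,
$$
\wt Q_k(\cdot,z)\in\Go_0^\eta(\beta,\gamma),\qquad\|\wt Q_k(\cdot,z)\|_{\G(z,\delta^k,\beta,\gamma)}\le C.
$$
In particular, $\wt Q_k$ is bounded on $L^2(X)$.
\item Let $\mathcal B$ be $\Go_0^\eta(\beta,\gamma)$, its dual, or $L^p(X)$ with $1<p<\infty$. For every exhaustion and every $f\in\mathcal B$, both $S_{E^n}f$ and $S_{E^n}^\tr f$ converge to $f$ in $\mathcal B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $N$ and $\eps$ from Proposition \ref{prop:rem}.

{\it Step 1) The kernels.} By Lemma \ref{lem:norm}(i), $P_k(\cdot,z)$ has norm at most $C_N$ in $\Go(z,\delta^k,\eta,\eta)$. Define
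$$
P_{k,m}(\cdot,z):=R^m[P_k(\cdot,z)],\qquad\wt Q_k(\cdot,z):=\sum_{m\ge0}P_{k,m}(\cdot,z)=T^{-1}[P_k(\cdot,z)].
$$
The $m$th term has norm at most $2^{-m}C_N$ in $\Go(z,\delta^k,\beta,\gamma)$. This gives all of (i) except $\wt Q_k1=0$.

Let $c$ be a bounded measurable function, let $\pi$ be the identity or $\pi_k$, and put
$$
u_m(x):=\int_XP_{k,m}(x,\pi(z))c(z)\,d\mu(z).
$$
By \eqref{abs}, $\sum_j|R_j[P_{k,m}(\cdot,\pi(z))](x)|\le2^{-m}C_ND_{\delta^k}^\gamma(x,z)$, which is integrable in $z$. So Fubini's theorem gives, pointwise,
\begin{equation}\label{um}
u_{m+1}=\sum_jR_ju_m,\qquad\sum_{m\ge0}u_m=\int_X\wt Q_k(\cdot,\pi(z))c(z)\,d\mu(z).
\end{equation}
First take $c=1$ and $\pi$ the identity. Then $u_0=P_k1$ is constant, so $u_m=0$ for $m\ge1$, and $\wt Q_k1=P_k1=0$. Next take $\pi=\pi_k$ and $c=\one_{E_k}\Psi_kf$, with $f\in\T$. Then $u_0=\Phi_k\one_{E_k}\Psi_kf\in\T$, so $\sum_mu_m=T^{-1}u_0$. Summing over $k$, we obtain $S_Ef=T^{-1}T_Ef$.

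{\it Step 2) Test functions and distributions.} For $f\in\T$ we have $\langle f,\wt Q_k(\cdot,z)\rangle=\langle(T^\tr)^{-1}f,P_k(\cdot,z)\rangle$, and hence $S_E^\tr f=T_E^\tr(T^\tr)^{-1}f$. With $E^\complement$ the complement of $E$, we thus have
$$
f-S_Ef=T^{-1}T_{E^\complement}f,\qquad f-S_E^\tr f=T_{E^\complement}^\tr(T^\tr)^{-1}f.
$$
For each $k$, the kernel $\Phi_k\one_{X\setminus E_k^n}\Psi_k$ tends to $0$ pointwise as $n\to\infty$, by dominated convergence. So Proposition \ref{prop:conv}(i) proves (ii) for $\T$. The statement for $\T'$ follows by duality.

{\it Step 3) $L^p(X)$.} By (i) and Lemmas \ref{lem:D}(i), \ref{lem:norm}(i) and \ref{lem:samp}, Proposition \ref{prop:Lp} applies, with exponent $\min\{\beta,\gamma/2\}$, to constant multiples of $a_k(x,z):=\wt Q_k(x,\pi_k(z))$ and $b_k:=\Psi_k$. Thus $S_{E^n}$ and $S_{E^n}^\tr$ are uniformly bounded on $L^q(X)$ for each $q\in(1,\infty)$.

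The space $\T$ is dense in $L^2(X)$. Indeed, if $g\in L^2(X)$ annihilates $\T$, then $Q_kg(x)=\langle g,Q_k(x,\cdot)\rangle=0$ for all $k$ and $x$, so $g=0$. Step 2) therefore gives (ii) for $p=2$. For $p\ne2$, choose $q$ with $p$ strictly between $2$ and $q$. If $f\in L^2(X)\cap L^q(X)$, convergence in $L^2(X)$ and boundedness in $L^q(X)$ give convergence in $L^p(X)$ by H\"older's inequality. Such $f$ are dense in $L^p(X)$, which completes the proof.
\end{proof}

The following corollary recovers Theorems 4.15, 4.16, 4.18, 5.8, 5.9 and 5.11 of \cite{HLYY}.

\begin{corollary}
Let $\eps$ be small enough, and let $\D_k$ and $y_\tau$ be as in Definition \ref{def:samp}. There are kernels $\wt Q_k$, $\wt Q_k^{(i)}$, $\ol Q_k$ and $\ol Q_k^{(i)}$, $i\in\{0,1,2\}$, such that, in each space $\mathcal B$ of Theorem \ref{thm:hom},
\begin{align*}
f&=\sum_k\wt Q_kQ_kf=\sum_kQ_k\ol Q_kf\\
&=\sum_{k,\tau}Q_kf(y_\tau)\int_\tau\wt Q_k^{(0)}(\cdot,z)\,d\mu(z)=\sum_{k,\tau}\ol Q_k^{(0)}f(y_\tau)\int_\tau Q_k(\cdot,z)\,d\mu(z)\\
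&=\sum_{k,\tau}\wt Q_k^{(1)}(\cdot,y_\tau)\int_\tau Q_kf=\sum_{k,\tau}Q_k(\cdot,y_\tau)\int_\tau\ol Q_k^{(1)}f\\
&=\sum_{k,\tau}\mu(\tau)\wt Q_k^{(2)}(\cdot,y_\tau)Q_kf(y_\tau)=\sum_{k,\tau}\mu(\tau)Q_k(\cdot,y_\tau)\ol Q_k^{(2)}f(y_\tau).
\end{align*}
Here $k\in\Z$ and $\tau\in\D_k$, and all the series converge unconditionally. The kernels with a tilde, and the transposes of those with a bar, satisfy Theorem \ref{thm:hom}(i).
\end{corollary}

\begin{proof}
For the first formula in each line, use $S_E$, taking each of $\pi_k$ and $\Pi_k$ to be the identity or the point sampling. For the second, apply the theorem to $\{Q_k^\tr\}$ and use $S_E^\tr$. Any enumeration of the levels, or of the pairs $(k,\tau)$, defines an exhaustion.
\end{proof}

\begin{remark}
(i) The maps $z\mapsto Q_k(z,\cdot)$ and $z\mapsto\wt Q_k(\cdot,z)$ are continuous from $X$ to $\T$ and bounded on balls. So, when the $E_k$ are bounded, the action on $f\in\T'$ defined by duality agrees with \eqref{SE}, read with $Q_kf(z):=\langle f,Q_k(z,\cdot)\rangle$. The same holds for $S_E^\tr$.

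(ii) The constant in Proposition \ref{prop:bdd} comes from geometric series, and stays bounded while $\beta$, $\gamma$, $s-\beta$ and $s-\gamma$ stay away from $0$. Hence the same $\eps$, $C$ and $\wt Q_k$ serve all $(\beta,\gamma)$ in a compact subset of $(0,\eta)^2$.
\end{remark}

\section{Inhomogeneous Calder\'on reproducing formulae}\label{s5}

In this section all levels belong to $\Z_+$. The only new task is to keep the remainder cancellative although $Q_0$ is not.

\begin{definition}
A sequence $\{Q_k\}_{k\in\Z_+}$ of kernels is \emph{inhomogeneous admissible} if $\sup_k\|Q_k\|_{\delta^k,\eta}<\infty$, $Q_01=Q_0^\tr1=1$, $Q_k$ is cancellative for $k\ge1$, and $\sum_{k\le n}Q_k\to I$ in the weak operator topology of $L^2(X)$.
\end{definition}

As in Remark \ref{rem:exp}, this includes every exp-IATI of \cite[Definition 6.1]{HLYY}.

\begin{theorem}\label{thm:inh}
Let $\{Q_k\}_{k\in\Z_+}$ be inhomogeneous admissible, $\beta,\gamma\in(0,\eta)$ and $n_0\in\Z_+$. There exist $\eps,C>0$ with the following property. Take any $\eps$-sampling in which $\pi_0$ is the identity and, for $k\le n_0$, $\Pi_k$ is the identity or the averaging. Then there are kernels $\{\wt Q_k\}_{k\in\Z_+}$ such that:
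\begin{enumerate}
\item $\wt Q_k(\cdot,z)\in\G_0^\eta(\beta,\gamma)$, $\|\wt Q_k(\cdot,z)\|_{\G(z,\delta^k,\beta,\gamma)}\le C$, and
$$
\wt Q_k1=\wt Q_k^\tr1=\begin{cases}1,&k\le n_0,\\0,&k>n_0.\end{cases}
$$
\item For every exhaustion of $\Z_+\times X$ and $1<p<\infty$, both $S_{E^n}$ and $S_{E^n}^\tr$ converge strongly to $I$ on $L^p(X)$. If each $E^n$ contains $\{0,\dots,n_0\}\times X$, then $S_{E^n}f$ and $S_{E^n}^\tr f$ also converge to $f$ in $\G_0^\eta(\beta,\gamma)$, or in its dual, for every $f$ in that space.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\T:=\G_0^\eta(\beta,\gamma)$ and fix $s$ as before. All $s$-sequences below are local, so Propositions \ref{prop:bdd} and \ref{prop:conv} apply to test functions without cancellation.

{\it Step 1) Decomposition of the identity.} Let $f\in\G(\beta,\gamma)$. Since $Q_0f$ is continuous, $f=\sum_kQ_kf$ pointwise, as before. Thus $Q_0=I-\sum_{k\ge1}Q_k$ preserves both $\G(\beta,\gamma)$ and $\T$, and \eqref{double} holds. For $(j,k)\ne(0,0)$, the kernel $Q_jQ_k$ is cancellative and Lemma \ref{lem:comp} applies to it. So \eqref{double} again converges absolutely.

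The operator $L:=\sum_{k\le n_0}Q_k$ commutes with $I-L$. This says that the terms of \eqref{double} with $j\le n_0<k$ have the same sum as those with $k\le n_0<j$. Therefore
$$
f=\sum_{j,k}\theta_{jk}Q_jQ_kf,\qquad\theta_{jk}:=\begin{cases}0,&j\le n_0<k,\\2,&k\le n_0<j,\\1,&\text{otherwise},\end{cases}
$$
and likewise $f=\sum_{j,k}\theta_{jk}(Q_jQ_k)^\tr f$. For $N>n_0$, we now let $P_k:=\sum_{|j-k|\le N}\theta_{jk}Q_j$ and define $\Phi_k$ and $\Psi_k$ by \eqref{PhiPsi}. Lemma \ref{lem:samp} is unchanged. Moreover, $P_k1=P_k^\tr1=\theta_{0k}$, which is $1$ for $k\le n_0$ and $0$ for $k>n_0$.

{\it Step 2) The remainder.} We claim that
\begin{equation}\label{canc}
\Phi_k\Psi_k1=Q_k1,\qquad(\Phi_k\Psi_k)^\tr1=Q_k^\tr1.
\end{equation}
Indeed, $\Psi_k1=Q_k1$. This vanishes for $k\ge1$, while $\Phi_01=P_01=1$, so the first identity holds. Next, $\Phi_k^\tr1=\theta_{0k}$. This vanishes for $k>n_0$, while for $k\le n_0$ the operator $\Pi_k$ preserves integrals, so that $\Psi_k^\tr1=Q_k^\tr1$. This proves \eqref{canc}, which includes the case of $P_kQ_k$. We have also shown that $\Phi_k\one_F\Psi_k$ is cancellative for $k>n_0$.

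Define $R_k$ by \eqref{Rk}, with each product $Q_jQ_k$ or $Q_kQ_j$ multiplied by its coefficient $\theta_{jk}$ or $\theta_{kj}$. By \eqref{canc}, $R_k$ is cancellative, and \eqref{small} still holds. So, for suitable $N$ and $\eps$, the operators $R=I-T$ and $R^\tr=I-T^\tr$ have norm at most $1/2$ on every $\Go(x_1,r,\beta,\gamma)$ and on every $\G(x_1,1,\beta,\gamma)$.

By \eqref{canc} again, $\{Q_k-\Phi_k\Psi_k\}$ is a local $\eta$-sequence, and its sum is $R$. By Proposition \ref{prop:conv}(ii), $R$, each $\Phi_k\Psi_k$ and their transposes preserve $\T$. In particular, $T$ and $T^\tr$ are invertible on $\T$.

{\it Step 3) Conclusion.} Define $P_{k,m}$ and $\wt Q_k$ as in the proof of Theorem \ref{thm:hom}. For $k>n_0$, the Neumann series is estimated in $\Go(z,\delta^k,\beta,\gamma)$. For $k\le n_0$, it is estimated in $\G(z,1,\beta,\gamma)$, whose norm is equivalent to that of $\G(z,\delta^k,\beta,\gamma)$ uniformly in $z$. The terms with $m\ge1$ have integral zero, so $\wt Q_k^\tr1=P_k^\tr1$, and \eqref{um} gives $\wt Q_k1=P_k1$. This proves (i).

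Suppose that $E\supset\{0,\dots,n_0\}\times X$. Then every $\Phi_k\one_{E_k}\Psi_k$ and its transpose preserve $\T$, and \eqref{um} gives $S_E=T^{-1}T_E$. Also, $T_{E^\complement}$ involves only levels $k>n_0$, so it is the sum of a local $\eta$-sequence. Hence Step 2) of the proof of Theorem \ref{thm:hom} applies unchanged. So does its Step 3), with Proposition \ref{prop:Lp} used for $k>n_0$ and Schur's test for $k\le n_0$. Finally, in $L^p(X)$ the levels $k\le n_0$ may be truncated too, by Schur's test and the fact that $\|\one_{X\setminus E_k^n}g\|_{L^p}\to0$ for $g\in L^p(X)$.
\end{proof}

\begin{remark}\label{rem:read}
We compare Theorem \ref{thm:inh} with \cite[Section 6]{HLYY}, where $n_0$ is called $N$ and is a large integer supplied by the proof. Here it can be prescribed.

(i) The trivial sampling gives $f=\sum_k\wt Q_kQ_kf$ and, through $\{Q_k^\tr\}$, also $f=\sum_kQ_k\ol Q_kf$. These are Theorems 6.5--6.7 there. The three formulae of Theorem 6.9, and the distributional version in Theorem 6.12, come from the following samplings, with any $n_0$. In the first, every $\pi_k$ is the identity; in the other two, $\pi_k$ is the point sampling for $k\ge1$. In the second, every $\Pi_k$ averages; in the other two, $\Pi_k$ averages for $k\le n_0$ and takes point values for $k>n_0$.

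(ii) The three formulae of Theorem 6.11 are obtained from $\{Q_k^\tr\}$ and $S_E^\tr$ with $n_0=0$, since all samplings are then allowed for $k\ge1$. (In the last line of the third formula, $Q_k$ and $\ol Q_k^{(3)}$ are printed in the wrong order, and the space of convergence should be $\G_0^\eta(\beta,\gamma)$.) The first formula holds for any $n_0$. The other two, which are stated there without proof, need $n_0=0$ in general. Indeed, on $X=\mathbb R$, apply them to $\chi(\cdot/n)$, where $\chi\in C_c^\infty(\mathbb R)$ and $\chi(0)=1$, and let $n\to\infty$. This forces $\sum_{k=1}^{n_0}\sum_{\tau\in\D_k}\mu(\tau)Q_k(\cdot,y_\tau)=0$, which fails for arbitrary points $y_\tau$.

(iii) In the space of test functions, the levels $k\le n_0$ are summed over $\tau$ first, pointwise. The inner sum at level $0$ cannot be asked to converge in norm. Take $X=\mathbb R$, cells of comparable size, $\beta+\gamma>\eta$ and $f(x):=(1+|x|)^{-1-\eta}$. For distant $\tau\in\D_0$, the average of $Q_0f$ over $\tau$ is comparable to $|y_\tau|^{-1-\eta}$. The function $\int_\tau\wt Q_0(\cdot,z)\,dz$ has integral $\mu(\tau)$ and decays uniformly away from $\tau$, so it oscillates by a fixed amount within a fixed distance of $\tau$. The term indexed by $\tau$ thus has norm $\gtrsim|y_\tau|^{\beta+\gamma-\eta}$ in $\G(\beta,\gamma)$, which is unbounded.
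\end{remark}

\end{document}
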